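\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Two recurrences for overpartition pairs]{Two recurrences for the overpartition pair theorems of Lovejoy and Mallet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lovejoy and Mallet interpreted two classes of basic hypergeometric series in terms of overpartition pairs with frequency conditions and, after specialization, in terms of successive ranks, Durfee dissections and lattice paths. We give a short proof of all four of their theorems, treating both classes at once. The frequency conditions are handled by one system of $q$-difference equations, and the other objects by one three-term recurrence. The only summation formula used is the $q$-Gauss sum.
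\end{abstract}

\maketitle

\section{Statement of Results}

The subject of this paper is the pair of series
\begin{align}
R_{k,i}(a,b;x;q)&=\frac{(-axq,-bxq)_\infty}{(xq,abxq)_\infty}\sum_{n\ge0}
\frac{(-ab)^nx^{kn}q^{kn^2+(k-i+1)n-\binom n2}(-1/a,-1/b)_n(xq)_n}{(q,-axq,-bxq)_n}\,\Lambda_n,\label{R}\\
\tilde R_{k,i}(a,b;x;q)&=\frac{(-axq,-bxq)_\infty}{(xq,abxq)_\infty}\sum_{n\ge0}
\frac{(-ab)^nx^{(k-1)n}q^{kn^2+(k-i)n-2\binom n2}(-1/a,-1/b)_n(x^2q^2;q^2)_n}{(q^2;q^2)_n(-axq,-bxq)_n}\,\Lambda_n,\label{Rt}
\end{align}
where $k\ge2$, $1\le i\le k$, and
\[
\Lambda_n=1-\frac{abx^iq^{(2n+1)i-2n}(1+q^n/a)(1+q^n/b)}{(1+axq^{n+1})(1+bxq^{n+1})}.
\]
As usual, $(c;q)_n=\prod_{j=0}^{n-1}(1-cq^j)$ and $(c_1,\dots,c_r)_n=(c_1;q)_n\cdots(c_r;q)_n$, with $1/(q)_n=0$ for $n<0$. All series are formal in $q$.

An overpartition is a weakly decreasing sequence of parts where, among equal parts, the first is allowed to carry an overline. The \emph{weight} of an overpartition pair $(\lambda,\mu)$ is a product over its parts. A part of size $j$ contributes $xq^j$, multiplied by $a$ if it is overlined in $\lambda$, by $b$ if it is overlined in $\mu$, and by $ab$ if it is non-overlined in $\mu$. Let $f_j$ count the non-overlined parts $j$ of $\lambda$, and let $O_j$ count the overlined parts of size at most $j$ in $\lambda$ and $\mu$ together. The \emph{valuation} $v_j$ is $f_j$ plus the number of overlined parts $j$ in the pair, with one exception: if $j$ occurs, but only as a non-overlined part of $\mu$, then $j$ is called \emph{unattached} and $v_j=1$.

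The four theorems below are due to Lovejoy and Mallet \cite[Theorems 1.1--1.4]{LM}.

\begin{theorem}\label{thm1}
The series $R_{k,i}(a,b;x;q)$ is the sum of the weights of the overpartition pairs such that $(i)$ $v_1\le i-1$ and $(ii)$ $f_j+v_{j+1}\le k-1$ for all $j\ge1$.
\end{theorem}

\begin{theorem}\label{thm2}
The series $\tilde R_{k,i}(a,b;x;q)$ is the sum of the weights of those pairs in Theorem \ref{thm1} which satisfy
\begin{equation}\label{parity}
jf_j+(j+1)v_{j+1}\equiv i-1+O_j\pmod 2
\end{equation}
at every $j\ge1$ where $(ii)$ is an equality.
\end{theorem}

The next two theorems concern $x=1$. The objects in them are defined in Sections \ref{secpaths}--\ref{secdurfee}, where each is given a weight $a^sb^tq^n$.

\begin{theorem}\label{thm3}
Among objects of weight $a^sb^tq^n$, let $B_{k,i}(s,t,n)$ count the pairs of Theorem \ref{thm1} (with $x=1$), $C_{k,i}(s,t,n)$ the Frobenius representations with all successive ranks in $[2-i,2k-i-1]$, $D_{k,i}(s,t,n)$ the $(k,i)$-admissible Frobenius representations, and $E_{k,i}(s,t,n)$ the generalized Bressoud--Burge paths with the odd $(k,i)$-conditions. Then
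\[
B_{k,i}(s,t,n)=C_{k,i}(s,t,n)=D_{k,i}(s,t,n)=E_{k,i}(s,t,n).
\]
\end{theorem}

\begin{theorem}\label{thm4}
Among objects of weight $a^sb^tq^n$, let $\tilde B_{k,i}(s,t,n)$ count the pairs of Theorem \ref{thm2} (with $x=1$), $\tilde C_{k,i}(s,t,n)$ the Frobenius representations with all successive ranks in $[2-i,2k-i-2]$, $\tilde D_{k,i}(s,t,n)$ the self-$(k,i)$-conjugate Frobenius representations, and $\tilde E_{k,i}(s,t,n)$ the generalized Bressoud--Burge paths with the even $(k,i)$-conditions. Then
\[
\tilde B_{k,i}(s,t,n)=\tilde C_{k,i}(s,t,n)=\tilde D_{k,i}(s,t,n)=\tilde E_{k,i}(s,t,n).
\]
\end{theorem}

These results contain the partition theorems of Gordon \cite{Go} and Bressoud \cite{Br1}, as well as the overpartition theorems of \cite{CLM,CM}. The only other proof of them in full that we know is the original one. There Theorem \ref{thm1} is deduced from $q$-difference equations of Andrews \cite{An1}, while Theorem \ref{thm2} needs a second set of equations and a long division into cases. The successive ranks are reached through a bijection with lattice paths, and the Durfee dissections through the Bailey lattice \cite{AAB} and two of Slater's Bailey pairs.

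Two observations shorten the proof. First, the congruence \eqref{parity} merely rounds up the number of ones before the usual recursion is applied. With this rounding, one system of equations covers both classes, and the cases disappear. Second, once the overlines are removed from a Frobenius representation, its successive ranks are simply the differences $\alpha_j-\beta_j$ between two ordinary partitions. Inclusion-exclusion then gives a three-term recurrence. The same recurrence governs the paths and, together with the $q$-Gauss sum, the Durfee dissections. Neither the bijection nor the Bailey lattice is needed.

In Section \ref{secR} we prove Theorems \ref{thm1} and \ref{thm2}. Section \ref{secone} introduces the three-term recurrence, and Sections \ref{secpaths}--\ref{secdurfee} use it to prove Theorems \ref{thm3} and \ref{thm4}. Borrowed ideas are credited where they appear; no result of \cite{LM} is assumed.

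\section{The $R_{k,i}(a,b;x;q)$ and the $\tilde R_{k,i}(a,b;x;q)$}\label{secR}

We use the $q$-difference method of Rogers, Selberg and Andrews \cite{An1}. The auxiliary series $G_i$ below play the role of the $H$-functions of \cite{An1,LM}. Treating the modulus of the congruence as a parameter follows Kur\c sung\"oz \cite{Ku}, who did this for partitions and overpartitions.

For the rest of the paper, $d=1$ refers to Theorems \ref{thm1} and \ref{thm3}, and $d=2$ to Theorems \ref{thm2} and \ref{thm4}. Put $K=2k-d$, $z=xq$, and
\begin{gather*}
w_n=\prod_{j=0}^{n-1}(a+q^j)(b+q^j),\qquad
W_n(x)=w_n\frac{(-axq^{n+1},-bxq^{n+1})_\infty}{(xq,abxq)_\infty},\\
g_n(x)=(-1)^nx^{(k+1-d)n}q^{K\binom{n+1}2}\frac{(x^dq^d;q^d)_n}{(q^d;q^d)_n}.
\end{gather*}
Since $(ab)^n(-1/a,-1/b)_n=w_n$, the series \eqref{R} and \eqref{Rt} are the cases $d=1$ and $d=2$ of
\begin{equation}\label{Ri}
R_i(x)=\sum_{n\ge0}g_n(x)\Bigl(q^{(2-i)n}W_n(x)-(xq^{n+1})^iW_{n+1}(x)\Bigr).
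\end{equation}

\begin{lemma}\label{system}
There is exactly one family $F_1(x),\dots,F_k(x)\in\mathbb Z[a,b,x][[q]]$ with $F_i(0)=1$ for which there exist $G_{-1},G_0,\dots,G_k$ satisfying, for $1\le i\le k$,
\begin{gather}
G_0=0,\qquad zG_{-1}=-G_1,\label{s1}\\
(1-abz)F_i(x)=G_i+(a+b)zG_{i-1}+abz^2G_{i-2},\label{s2}\\
G_i-G_{i-d}=z^{i-d}\,\frac{1-z^d}{1-z}\,F_{k+1-i}(z).\label{s3}
\end{gather}
This family is $F_i=R_i$.
\end{lemma}

\begin{proof}
Equations \eqref{s1} and \eqref{s3} give $G_1=F_k(z)$, and then express $G_2,\dots,G_k$ as $\mathbb Z[z]$-linear combinations of the $F_j(z)$. So \eqref{s2} takes the form $F_i(x)=\sum_jc_{ij}F_j(xq)$ with fixed $c_{ij}\in\mathbb Z[a,b][[z]]$. The difference of two solutions is divisible by $x$, so if it were nonzero, replacing $x$ by $xq$ would raise its order in $q$. This proves uniqueness.

Clearly $R_i\in\mathbb Z[a,b,x][[q]]$ and $R_i(0)=1$. Write $\xi=q^{-n}$ and $\eta=zq^n$, so that $\xi\eta=z$, and set
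\[
G_i=\frac1{1-z}\sum_{n\ge0}q^{2n}g_n(x)W_n(z)\,(\xi^i-\eta^i).
\]
Then \eqref{s1} holds term by term. From the definition of $W_n$,
\begin{align*}
(1-z)(1-abz)W_n(x)&=(1+a\eta)(1+b\eta)W_n(z),\\
(1-z)(1-abz)W_{n+1}(x)&=q^{2n}(1+a\xi)(1+b\xi)W_n(z).
\end{align*}
Substituting these into \eqref{Ri} and expanding with $\xi\eta=z$ gives \eqref{s2}, again term by term. From the definition of $g_n$,
\begin{align*}
(1-\eta^d)g_n(x)&=(1-z^d)q^{-(k+1-d)n}g_n(z),\\
(1-q^{d(n+1)})g_{n+1}(x)&=-(1-z^d)z^{k+1-d}q^{(k-1)(n+1)}g_n(z).
\end{align*}
Therefore
\begin{align*}
(1-z)(G_i-G_{i-d})&=\sum_{n\ge0}q^{2n}g_n(x)W_n(z)\Bigl((1-\eta^d)\eta^{i-d}+(1-q^{dn})\xi^i\Bigr)\\
&=(1-z^d)z^{i-d}\sum_{n\ge0}g_n(z)\Bigl(q^{(1-k+i)n}W_n(z)-(zq^{n+1})^{k+1-i}W_{n+1}(z)\Bigr),
\end{align*}
where we replaced $n$ by $n+1$ in the second term, which vanishes at $n=0$. The last sum is $R_{k+1-i}(z)$, and \eqref{s3} follows.
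\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Let $\mathcal B_i$ be the set of pairs in the relevant theorem, and let $F_i(x)$ be its generating function. Then $F_i(0)=1$. When $(ii)$ is an equality, the left side of \eqref{parity} is $(j+1)(k-1)-f_j$. In both theorems, then, equality in $(ii)$ is allowed exactly when
\begin{equation}\label{parity2}
f_j+O_j\equiv i-1+(j+1)(k-1)\pmod d.
\end{equation}

Take a pair $\pi$ with $v_1\le i-1$. Form $\pi'$ by deleting all parts of size $1$ and lowering every other part by $1$. Put $f=f_1$ and $e=O_1$, and let $f^*$ be the least integer $\ge f$ congruent to $i-e-1$ modulo $d$. Since $f+e\le v_1$, we have $f^*\le i-e-1\le k-1$. We claim that
\begin{equation}\label{claim}
\pi\in\mathcal B_i\iff\pi'\in\mathcal B_{k-f^*}.
\end{equation}
The conditions on $\pi$ at $j=1$ say that $v_2\le k-1-f$, with equality only if $f^*=f$. This means $v_2\le k-1-f^*$, which is $(i)$ for $\pi'$. For $j\ge1$, the inequality $(ii)$ for $\pi$ at $j+1$ is the inequality $(ii)$ for $\pi'$ at $j$. The corresponding congruences \eqref{parity2} also agree, because $O_{j+1}(\pi)=O_j(\pi')+e$ and
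\[
(i-1-e)+(k-1)\equiv(k-f^*)-1\pmod d.
\]
This proves \eqref{claim}.

For $0\le m\le k$ define
\[
G_m=\sum_{f=0}^{m-1}z^fF_{k-f^*}(z),
\]
where $f^*$ is the least integer $\ge f$ congruent to $m-1$ modulo $d$, and put $G_{-1}=-G_1/z$. Then \eqref{s1} holds. For $i\ge d$, the difference $G_i-G_{i-d}$ consists of the terms $i-d\le f\le i-1$, all of which have $f^*=i-1$; this is \eqref{s3}. The remaining instance $i=1$, $d=2$ follows from $G_1=F_k(z)$.

If $i\ge2$, condition $(i)$ is equivalent to $f+e\le i-1$, since an unattached $1$ only makes $v_1=1$. The non-overlined ones of $\mu$ are thus unrestricted and contribute $1/(1-abz)$. The overlined ones contribute $1$, $(a+b)z$ or $abz^2$ according as $e=0$, $1$ or $2$. By \eqref{claim}, the other parts contribute $G_{i-e}$. This is \eqref{s2}. If $i=1$, there are no ones, so $F_1(x)=G_1$, which is \eqref{s2} in view of \eqref{s1}. Lemma \ref{system} now gives $F_i=R_i$.
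\end{proof}

\section{The case $x=1$}\label{secone}

For integers $i,n$ and $N\ge0$, let
\[
\theta_{k,i}(n)=(-1)^nq^{K\binom{n+1}2+(1-i)n},\qquad
S_{k,i}(N)=\sum_{n\in\mathbb Z}\frac{\theta_{k,i}(n)}{(q)_{N-n}(q)_{N+n}}.
\]
These sums, and the use of the $q$-Gauss sum that follows, occur in the enumeration of paths in \cite{CM,LM}.

\begin{proposition}\label{expand}
We have
\begin{equation}\label{target}
R_i(1)=\sum_{N\ge0}q^Nw_NS_{k,i}(N).
\end{equation}
\end{proposition}

\begin{proof}
At $x=1$, the two terms of index $n$ in \eqref{Ri} are $\theta_{k,i}(n)q^nW_n(1)$ and $\theta_{k,i}(-n-1)q^{n+1}W_{n+1}(1)$. Hence
\begin{equation}\label{bilateral}
R_i(1)=\sum_{n\in\mathbb Z}\theta_{k,i}(n)\,q^{|n|}W_{|n|}(1).
\end{equation}
The $q$-Gauss sum \cite[(1.5.1)]{GR} states that
\[
\sum_{m\ge0}\frac{(A,B)_m}{(q,C)_m}\Bigl(\frac C{AB}\Bigr)^m=\frac{(C/A,C/B)_\infty}{(C,C/AB)_\infty}.
\]
Take $A=-q^{|n|}/a$, $B=-q^{|n|}/b$, $C=q^{2|n|+1}$ and $m=N-|n|$, and multiply by $q^{|n|}w_{|n|}/(q)_{2|n|}$. The result is the identity
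\begin{equation}\label{gauss}
\sum_{N\ge0}\frac{q^Nw_N}{(q)_{N-n}(q)_{N+n}}=q^{|n|}W_{|n|}(1)
\end{equation}
in $\mathbb Z[a,b][[q]]$. Inserting it into \eqref{bilateral} gives \eqref{target}.
\end{proof}

By Theorems \ref{thm1} and \ref{thm2}, $R_i(1)$ generates the numbers $B_{k,i}$ or $\tilde B_{k,i}$. So it remains to show that the right side of \eqref{target} generates each of the other families. We recognize it by the following recurrence.

\begin{proposition}\label{three}
There is exactly one family $P_i(N)\in\mathbb Q(a,b)((q))$, indexed by $1\le i\le k+1$ and $N\ge0$, such that $P_i(0)=1$ and, for $N\ge1$,
\begin{gather}
P_1(N)=q^NP_2(N),\label{r1}\\
(1+q^{2N})P_i(N)-q^NP_{i-1}(N)-q^NP_{i+1}(N)=P_i(N-1)\qquad(2\le i\le k),\label{r2}\\
P_{k+1}(N)=P_{k+1-d}(N).\label{r3}
\end{gather}
This family is $P_i(N)=S_{k,i}(N)$.
\end{proposition}

\begin{proof}
After $P_{k+1}(N)$ is eliminated, we have $k$ linear equations for $P_1(N),\dots,P_k(N)$ whose matrix is the identity modulo $q$. Uniqueness follows by induction on $N$.

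Plainly $S_{k,i}(0)=1$. Since $\theta_{k,i\pm1}(n)=q^{\mp n}\theta_{k,i}(n)$, the left side of \eqref{r2} multiplies the $n$th term of $S_{k,i}(N)$ by $(1-q^{N-n})(1-q^{N+n})$, which produces the $n$th term of $S_{k,i}(N-1)$. In the same way,
\[
S_{k,1}(N)-q^NS_{k,2}(N)=\sum_{n\in\mathbb Z}\frac{\theta_{k,1}(n)}{(q)_{N-n-1}(q)_{N+n}},
\]
and this vanishes because $n\mapsto-n-1$ negates the summand. Finally, \eqref{r3} follows from $\theta_{k,k+1}(-n)=\theta_{k,k+1-d}(n)$.
\end{proof}

\section{Lattice paths}\label{secpaths}

A \emph{generalized Bressoud--Burge path} runs in the first quadrant from the $y$-axis to the $x$-axis, with steps
\[
\mathrm{NE}=(1,1),\quad\mathrm{SE}=(1,-1),\quad\mathrm S=(0,-1),\quad\mathrm{SW}=(-1,-1),\quad\mathrm E=(1,0).
\]
An S or SW step must directly follow an NE step, and E steps occur only at height $0$. Final E steps are disregarded; we find it convenient to end every path with infinitely many of them.

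A \emph{peak} is a vertex entered by NE and left by SE, S or SW. It has label $1$ in the first case, one of the labels $a$ and $b$ in the second, and label $ab$ in the third. The weight of a path is the product of its labels times $q^n$, where the \emph{major index} $n$ is the sum of the abscissae of the peaks.

\begin{definition}
A path has the \emph{odd $(k,i)$-conditions} if it begins at $(0,k-i)$ and never reaches height $k$. It has the \emph{even $(k,i)$-conditions} if, in addition, $x-u+v\equiv i-1\pmod2$ at every peak $(x,k-1)$, where $u$ and $v$ count the earlier peaks with labels $a$ and $b$, respectively.
\end{definition}

Along a path, $x+y$ plus the number of S and E steps taken so far has constant parity, namely that of $k-i$. The additional condition therefore says that \emph{every peak of height $k-1$ is preceded by an even number of} E \emph{steps}. This reformulation, the removal of initial steps, and the raising map below all come from \cite{LM}; see also \cite{Br2,CM}.

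\begin{proof}[Proof that $B_{k,i}=E_{k,i}$ and $\tilde B_{k,i}=\tilde E_{k,i}$]
For $1\le i\le k$, let $\mathcal E_i$ be the set of paths with the odd ($d=1$) or even ($d=2$) $(k,i)$-conditions. Let $\mathcal E_{k+1}$ be the set of paths which belong to $\mathcal E_k$ once an E step is prefixed. Let $e_i(N)$ generate the paths in $\mathcal E_i$ with $N$ peaks, and put $P_i(N)=e_i(N)/(q^Nw_N)$. By Propositions \ref{expand} and \ref{three}, it suffices to check \eqref{r1}--\eqref{r3}, since clearly $e_i(0)=1$.

Let $N\ge1$ and $1\le i\le k$. A path in $\mathcal E_i$ that does not begin with NE consists of one step (SE if $i<k$, E if $i=k$) followed by any path in $\mathcal E_{i+1}$. So the paths beginning with NE are generated by
\[
U_i(N)=e_i(N)-q^Ne_{i+1}(N).
\]
The bound on the height gives $U_1(N)=0$, which is \eqref{r1}. For $i\ge2$, an initial NE step either is followed by another NE step or ends at a peak of abscissa $1$. In the latter case, the step out of the peak is followed by any path in $\mathcal E_i$ with $N-1$ peaks, shifted by $2$, $1$, $1$ or $0$ for the labels $1$, $a$, $b$ or $ab$. Thus
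\[
U_i(N)=q^NU_{i-1}(N)+q(a+q^{N-1})(b+q^{N-1})\,e_i(N-1).
\]
Division by $q^Nw_N$ gives \eqref{r2}.

If $d=1$, then $\mathcal E_{k+1}=\mathcal E_k$. If $d=2$, a path in $\mathcal E_{k+1}$ has an odd number of E steps before each peak of height $k-1$, so it stays below height $k-1$ until its first E step. Raise this initial portion by one unit and change that E step to SE. We obtain a path in $\mathcal E_{k-1}$ whose peaks have the same labels and abscissae. Conversely, a path in $\mathcal E_{k-1}$ first reaches the $x$-axis by an SE step, because S and SW only undo the rise of the step before. Changing that step to E and lowering the portion before it inverts the map. This proves \eqref{r3}.
\end{proof}

\section{Successive Ranks}\label{secranks}

A \emph{Frobenius representation} is an array
\[
\begin{pmatrix}\sigma_1&\cdots&\sigma_N\\ \tau_1&\cdots&\tau_N\end{pmatrix}
\]
whose rows are overpartitions into $N$ nonnegative parts. Its weight is $a^sb^tq^n$, where $n=N+\sum_j(\sigma_j+\tau_j)$ and $s$ and $t$ count the non-overlined entries of the bottom and top rows, respectively. These arrays encode the overpartition pairs of $n$ bijectively \cite{CL}, and \cite{LM} speaks of the pairs. All the conditions there are imposed on the arrays, so we count the arrays directly.

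\begin{definition}
The $j$th \emph{successive rank} of the array is
\[
\sigma_j-\tau_j+\#\{m>j:\sigma_m\text{ is not overlined}\}-\#\{m>j:\tau_m\text{ is not overlined}\}.
\]
Its \emph{associated partitions} $\alpha$ and $\beta$ are given by
\[
\alpha_j=\sigma_j-\#\{m>j:\sigma_m\text{ is overlined}\},\qquad
\beta_j=\tau_j-\#\{m>j:\tau_m\text{ is overlined}\}.
\]
\end{definition}

In particular, \emph{the $j$th successive rank is $\alpha_j-\beta_j$}. The next lemma is the algorithm of Joichi and Stanton \cite{JS}.

\begin{lemma}\label{strip}
Let $\alpha$ and $\beta$ be partitions into $N$ nonnegative parts. The arrays with associated partitions $\alpha,\beta$ have total weight $q^Nw_Nq^{|\alpha|+|\beta|}$, and every array with $N$ columns arises from such a pair.
\end{lemma}

\begin{proof}
We have $\alpha_N=\sigma_N$, and $\alpha_{m-1}-\alpha_m$ is $\sigma_{m-1}-\sigma_m$, less $1$ if $\sigma_m$ is overlined. So $\sigma$ is an overpartition exactly when $\alpha$ is a partition, and for a given $\alpha$ the overlined positions may be chosen freely. Position $m$ contributes $q^{m-1}$ if it is overlined and $b$ if it is not. The bottom row is the same with $a$ for $b$, and the columns contribute $q^N$.
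\end{proof}

The following argument is in the spirit of Andrews' sieve \cite{An2} and of Burge's work on partition pairs \cite{Bu}.

\begin{proof}[Proof that $B_{k,i}=C_{k,i}$ and $\tilde B_{k,i}=\tilde C_{k,i}$]
For $1\le i\le k+1$, let $P_i(N)=\sum q^{|\alpha|+|\beta|}$, summed over pairs of partitions into $N$ nonnegative parts with
\[
2-i\le\alpha_j-\beta_j\le K-i\qquad(1\le j\le N).
\]
By Lemma \ref{strip}, the arrays to be counted are generated by $\sum_Nq^Nw_NP_i(N)$. Since $P_i(0)=1$, we again need only \eqref{r1}--\eqref{r3}.

Let $N\ge1$ and $2\le i\le k$. Subtracting $1$ from every part of $\alpha$, of $\beta$, or of both, we see that the pairs with $\alpha_N>0$, with $\beta_N>0$, or with both are generated by $q^NP_{i+1}(N)$, $q^NP_{i-1}(N)$ and $q^{2N}P_i(N)$, respectively. The pairs with $\alpha_N=\beta_N=0$ are generated by $P_i(N-1)$, since $0$ is an allowed difference. Inclusion-exclusion gives \eqref{r2}. For $i=1$ every pair has $\alpha_N>0$, which gives \eqref{r1}. Exchanging $\alpha$ and $\beta$ gives \eqref{r3}.
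\end{proof}

\section{The Durfee dissection and $k$-conjugation}\label{secdurfee}

The definitions of \cite{LM} that we now recall extend those of Andrews \cite{An3} and Garvan \cite{Ga}. Fix the number of columns $N=n_1$. The conjugates $\alpha'$ and $\beta'$ of the associated partitions are then arbitrary partitions with parts at most $n_1$.

For a partition $\nu$ with parts at most $n_1$, let $n_2\ge\dots\ge n_{k-1}\ge0$ be the sides of its first $k-2$ successive Durfee squares. Equivalently, the rows of $\nu$ form consecutive \emph{blocks} $j=2,\dots,k-1$, where block $j$ has $n_j$ rows with lengths between $n_j$ and $n_{j-1}$, followed by a partition $\rho$ with parts at most $n_{k-1}$. Let $\gamma$ consist of the parts of $\alpha'$ that are at most $n_{k-1}$. Taking $\nu=\beta'$, the \emph{$k$-conjugation} of an array exchanges $\rho$ and $\gamma$ and keeps the overlined positions. Its fixed points are the arrays with $\rho=\gamma$.

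\begin{definition}
Suppose that $\beta'$ is obtained from some $\nu$ as above by inserting parts $n_i,\dots,n_{k-1}$. The array is \emph{$(k,i)$-admissible} if this can be done with $\rho$ empty, and \emph{self-$(k,i)$-conjugate} if it can be done with $\rho=\gamma$.
\end{definition}

\begin{proposition}\label{multi}
The $(k,i)$-admissible arrays $(d=1)$ and the self-$(k,i)$-conjugate arrays $(d=2)$ are generated by $\sum_{N\ge0}q^Nw_NM_{k,i}(N)$, where
\[
M_{k,i}(N)=\sum_{N=n_1\ge\dots\ge n_{k-1}\ge0}
\frac{q^{n_2^2+\dots+n_{k-1}^2+n_i+\dots+n_{k-1}}}{(q)_{n_1-n_2}\cdots(q)_{n_{k-2}-n_{k-1}}(q^d;q^d)_{n_{k-1}}}.
\]
\end{proposition}

\begin{proof}
First, $N$ and $\beta'$ determine $\nu$. Indeed, parts of size at most $n_j$ can be inserted below block $j$, so they do not change $n_1,\dots,n_j$. We may therefore read $n_i$ from $\beta'$, delete a part $n_i$, read $n_{i+1}$, and so on.

Now fix $n_1,\dots,n_{k-1}$. Block $j$ contributes $q^{n_j^2}(q)_{n_{j-1}}/\bigl((q)_{n_j}(q)_{n_{j-1}-n_j}\bigr)$, and the inserted parts contribute $q^{n_i+\dots+n_{k-1}}$. The parts of $\alpha'$ exceeding $n_{k-1}$ contribute $(q)_{n_{k-1}}/(q)_{n_1}$, while $\gamma$ and $\rho$ together contribute $1/(q^d;q^d)_{n_{k-1}}$. Multiply these factors and apply Lemma \ref{strip}.
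\end{proof}

The last step is the elementary form of the Bailey chain, combined with \eqref{r1} in the manner of Paule \cite{Pa}; see also \cite{DJK}.

\begin{proof}[Proof that $B_{k,i}=D_{k,i}$ and $\tilde B_{k,i}=\tilde D_{k,i}$]
By Propositions \ref{expand} and \ref{multi}, it suffices to show that $M_{k,i}=S_{k,i}$. The definition of $M_{k,i}$ gives
\[
M_{2,2}(N)=\frac1{(q^d;q^d)_N},\qquad M_{k,1}(N)=q^NM_{k,2}(N),\qquad
M_{k+1,i+1}(L)=\sum_{N\ge0}\frac{q^{N^2}M_{k,i}(N)}{(q)_{L-N}},
\]
and these three relations determine all the $M_{k,i}$ by induction on $k$. We check them for $S_{k,i}$.

The second is \eqref{r1}. For $k=i=2$, equations \eqref{r1}--\eqref{r3} reduce to
\[
(1-q^{dN})S_{2,2}(N)=S_{2,2}(N-1),
\]
which gives the first. For the third, put $a=-q^L$ and $b=0$ in \eqref{gauss}. Then $q^Nw_N=q^{N^2}(q)_L/(q)_{L-N}$, and we obtain
\[
\sum_{N\ge0}\frac{q^{N^2}}{(q)_{L-N}(q)_{N-n}(q)_{N+n}}=\frac{q^{n^2}}{(q)_{L-n}(q)_{L+n}}.
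\]
Multiply by $\theta_{k,i}(n)$, sum over $n$, and use $q^{n^2}\theta_{k,i}(n)=\theta_{k+1,i+1}(n)$. This completes the proof of Theorems \ref{thm3} and \ref{thm4}.
\end{proof}

\section{Concluding Remarks}

The proof also shows that the equalities $C=D=E$ and $\tilde C=\tilde D=\tilde E$ persist when the number $N$ of columns or peaks is fixed, the common generating function being $q^Nw_NS_{k,i}(N)$. It does not produce the explicit bijection between paths and arrays found in \cite{LM}.

The number $N$ has no visible meaning for the pairs of Theorems \ref{thm1} and \ref{thm2}. For overpartitions, Corteel and Mallet \cite{CM} supplied one by extending Burge's correspondence. A simple version for pairs might let Proposition \ref{three} act on the frequency conditions directly.

\end{document}
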